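\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{applem}{Lemma}[subsection]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Was}{\mathsf{W}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}

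\begin{document}
\title{\LARGE\bf The Convex Gaussian Min-Max Theorem for Arbitrary Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex Gaussian min-max theorem (CGMT) replaces a saddle point problem containing an i.i.d.\ Gaussian matrix by an auxiliary problem containing only Gaussian vectors. Its known extensions require special covariance structures. We prove a version for Gaussian matrices with \emph{arbitrary} covariance. The auxiliary problem is a convex-concave program over random vectors, in which the matrix is replaced by a free semicircular operator. We bound the difference between the two optimal costs explicitly and, under strong convexity, the Wasserstein distance between the two minimizers. The normalized error vanishes whenever the covariance of the entries has bounded operator norm. For variables with $k$ columns multiplied by one i.i.d.\ matrix of size $p$, the theorem applies when $k=o(\sqrt p)$, and this range is optimal. For strongly convex-concave problems of this kind the minimizers can be coupled to within $O(k/\sqrt p)$. When $k=1$, the setting of the original theorem, this rate is optimal; the usual CGMT argument gives $p^{-1/4}$.
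\end{abstract}

\section{Introduction}

\subsection{Motivation}
Throughout, $\Xc\subset\R^n$ and $\Yc\subset\R^m$ are nonempty compact convex sets, and $\psi:\Xc\times\Yc\to\R$ is continuous, convex in $x$ and concave in $y$. Given a centered Gaussian matrix $G\in\R^{m\times n}$, we study the \emph{Primary Optimization}
\begin{equation}\label{eq:PO}
(\mathrm{PO})\qquad\qquad \Phi:=\min_{x\in\Xc}\max_{y\in\Yc}\ y^TGx+\psi(x,y).
\end{equation}
Different applications lead to different covariances for $G$.

\smallskip
i) \emph{Regularized regression}: Dualizing the loss in $\min_x\mathcal L(Gx-b)+f(x)$ gives \eqref{eq:PO}. In the standard model the entries of $G$ are i.i.d.

\smallskip
ii) \emph{Several responses}: If the unknown is a matrix $X$ with $k$ columns, the bilinear term is $\tr(Y^T\Gamma X)$ for a design matrix $\Gamma$. Then $G=\Gamma\otimes I_k$, and each entry of $\Gamma$ occurs $k$ times.

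\smallskip
iii) \emph{Dependent measurements}: The entries of $G$ may form a random field whose correlations do not factor into a row part and a column part.

\smallskip
iv) \emph{Symmetric interactions}: $G$ may be symmetric, or antisymmetric as in a symmetric zero-sum game.

\smallskip
In each case we would like to know the value of $\Phi$ and the distribution of the minimizer, by a single method that does not depend on the form of the covariance.

\subsection{The convex Gaussian min-max theorem (CGMT)}
For case i), Thrampoulidis, Oymak and Hassibi proved the following, building on Gordon \cite{Gor} and Stojnic \cite{Sto}.

\begin{thm}[{\cite[Thm.~II.1(ii)]{TOH}}]\label{thm:old}
Let $G$, $g\in\R^m$ and $h\in\R^n$ have i.i.d.\ $\Nn(0,1)$ entries, and put
\begin{equation}\label{eq:oldAO}
\phi(g,h)=\min_{x\in\Xc}\max_{y\in\Yc}\ |x|\,g^Ty+|y|\,h^Tx+\psi(x,y).
\end{equation}
Then $\Pro(|\Phi-c|>s)\le 2\,\Pro(|\phi(g,h)-c|\ge s)$ for all $c\in\R$ and $s>0$.
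\end{thm}

Their theorem has two further parts. The lower tail bound holds without convexity, and under a growth condition on \eqref{eq:oldAO} the norms of the two minimizers have the same limit.

The result was extended to independent blocks in \cite{DL,ABGVH}. Mallory, Huang and Austern \cite{MHA} extended it to covariances of the form
\begin{equation}\label{eq:sep}
\Cov(G_{ab},G_{a'b'})=\sum_{l=1}^M\Sigma^{(l)}_{aa'}\tilde\Sigma^{(l)}_{bb'},\qquad \Sigma^{(l)},\tilde\Sigma^{(l)}\succeq0,
\end{equation}
with $2^M$ in place of the factor $2$. The right side of \eqref{eq:sep} does not change when $b$ and $b'$ are exchanged. So \eqref{eq:sep} excludes $\Gamma\otimes I_k$ for $k\ge2$, and also the Gaussian orthogonal ensemble, whatever the value of $M$. Bosch and Panahi \cite{BP} gave a CGMT for a family of matrices with repeated entries, and used it for the asymptotics of vector-valued, complex and convolutional regression. We know of no version that is free of structural assumptions.

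\subsection{Our Contribution}
Write $G=\sum_{i=1}^dg_iA_i$ with deterministic $A_i$ and i.i.d.\ standard normal $g_i$. Every centered Gaussian matrix has this form. Our auxiliary problem is the (PO) itself after two changes: $x$ and $y$ become random vectors, and each $g_i$ becomes an operator $\ell_i+\ell_i^*$, where $\ell_i$ maps random variables isometrically to Gaussian random variables. Call its value $\phi$.

Theorem \ref{thm:main} implies that, for \emph{every} covariance,
\begin{equation}\label{eq:headline}
|\E\Phi-\phi|\le 2N^{1/3}vR^2 .
\end{equation}
Here $N=m+n$, $R$ is the radius of $\Xc\times\Yc$, and $v^2$ is the operator norm of the covariance matrix of the $mn$ entries. For comparison, when the entries are i.i.d.\ with variance $v^2$, the bilinear term has size $N^{1/2}vR^2$. If $\psi$ is strongly convex in $x$, the theorem also couples the two minimizers in Euclidean norm, which controls all their Lipschitz statistics. No smoothness or separability of $\psi$ is needed.

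For $G=\Gamma\otimes I_k$, Theorem \ref{thm:mat} gives sharper bounds and reduces the auxiliary problem to equations for four $k\times k$ matrices. Proposition \ref{prop:sharp} shows that its range of $k$, and its rate for $k=1$, cannot be improved.

Section \ref{sec:main} states, proves and discusses the main theorem. Section \ref{sec:app} treats matrix variables, and Section \ref{sec:rel} reviews related work. The remaining proofs are in the Appendix.

\section{The Min-Max Theorem for Arbitrary Covariance}\label{sec:main}

\subsection{Some Notation}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The pseudoinverse of $\Sigma$ is $\Sigma^+$, and $\sd$ denotes standard deviation. $\Was(x,x')^2$ is the least value of $\E|x-x'|^2$ over couplings of the laws of $x$ and $x'$.

Put $z=(x,y)$, $\Zc=\Xc\times\Yc\subset\R^N$, $R=\max_{\Zc}|z|$, and
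\[
D=\begin{pmatrix}I_n&0\\0&-I_m\end{pmatrix},\qquad
W_i=\begin{pmatrix}0&A_i^T\\-A_i&0\end{pmatrix},\qquad
W=\sum_ig_iW_i,\qquad \Sc(M)=\sum_iW_iMW_i^T .
\]
The matrix $DW_i$ is symmetric, and $y^TA_ix=\frac12z^TDW_iz$. Let $K(z)=[W_1z,\dots,W_dz]$. Then $\Sc(zz^T)=K(z)K(z)^T$ is the covariance of $Wz=(G^Ty,-Gx)$. Our bounds involve
\begin{equation}\label{eq:par}
v=\max_{|c|=1}\Big\|\sum_ic_iA_i\Big\|_F,\qquad
\rho=\max_{\Zc}\|K(z)\|,\qquad
\omega=\max_{\Zc}\|K(z)\|_*,\qquad
\kappa=v\rho\omega .
\end{equation}
Note that $v^2=\|\Cov(\vect G)\|$, $\rho\le vR$ and $\rho\le\omega\le N\rho$. Therefore
\begin{equation}\label{eq:crude}
\rho^3/R\le\kappa\le Nv^3R^2 .
\end{equation}

\begin{defn}[Gaussian frame]
A \emph{frame} is a probability space together with linear maps $\ell_1,\dots,\ell_{2d}:L^2\to L^2$ such that the variables $\ell_if$ $(i\le 2d,\ f\in L^2)$ are jointly Gaussian and centered, and
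$\E[\ell_if\cdot\ell_jf']=\delta_{ij}\E[ff']$.
\end{defn}

To construct a frame, take the space generated by i.i.d.\ standard normals $\gamma_{ij}$ ($i\le2d$, $j\ge1$), choose an orthonormal basis $(e_j)$ of its $L^2$, and set $\ell_ie_j=\gamma_{ij}$. The maps $\ell_i$ and their adjoints $\ell_i^*$ act on random vectors coordinatewise.

Let $\GG=\sum_{i\le d}A_i(\ell_i+\ell_i^*)$. The \emph{Auxiliary Optimization} is
\begin{equation}\label{eq:AO}
\begin{aligned}
(\mathrm{AO})\qquad\phi&:=\min_{x\in L^2(\Xc)}\ \sup_{y\in L^2(\Yc)}\ \E\big[y^T\GG x+\psi(x,y)\big]\\
&\phantom{:}=\min_{x\in L^2(\Xc)}\ \sup_{y\in L^2(\Yc)}\ \E\Big[y^T\sum_iA_i\ell_ix+x^T\sum_iA_i^T\ell_iy+\psi(x,y)\Big],
\end{aligned}
\end{equation}
where $L^2(\Xc)$ is the set of $\Xc$-valued random vectors. The minimum is attained, because the supremum is a convex lower semicontinuous function on a weakly compact set. If $G$ has i.i.d.\ standard entries, then $\sum_iA_i\ell_ix$ is $(\E|x|^2)^{1/2}$ times a standard Gaussian vector, in parallel with \eqref{eq:oldAO}.

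We also use a \emph{decoupled} problem (AO$^\circ$), with value $\phi^\circ$. It has $\GG=\sum_{i\le d}A_i(\ell_i+\ell_{d+i}^*)$, which makes the two Gaussian vectors in \eqref{eq:AO} independent. To treat both problems together, define $V_1,\dots,V_{2d}$ as follows. For (AO), $V_i=W_i$ and $V_{d+i}=0$. For (AO$^\circ$),
\[
V_i=\begin{pmatrix}0&0\\-A_i&0\end{pmatrix},\qquad V_{d+i}=-V_i^T\qquad(i\le d).
\]
In both cases put
\[
\Xi=\sum_iV_i\ell_i,\qquad \WW=\Xi-\Xi^*,\qquad \Tc(M)=\sum_iV_iMV_i^T=\sum_iV_i^TMV_i .
\]
Then $\WW z=(\GG^*y,-\GG x)$ and $\E y^T\GG x=\E z^TD\,\Xi z$. For (AO) we have $\Tc=\Sc$. For (AO$^\circ$), $\Tc$ is the block diagonal part of $\Sc$.

We say that $\psi$ is \emph{$\la$-strongly convex-concave} if $\psi-\frac\la2(|x|^2-|y|^2)$ is convex-concave, where $\la>0$. A matrix $M$ is \emph{admissible} if $DM$ is symmetric and $M+M^T\succeq0$. The matrix $W$ is admissible, and block multiplication shows that $\Tc$ preserves admissibility. For such $\psi$ and $M$, let
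\[
\zeta(M,u):=\text{the unique saddle point on $\Zc$ of }\ \psi(z)+\tfrac12z^TDMz+u^TDz .
\]
It exists by the minimax theorem \cite[Cor.~37.6.2]{Roc}.

\subsection{Result}
Let $x_\Phi$ and $x_\phi$ denote minimizers of the (PO) and the (AO).

\begin{thm}[CGMT for arbitrary covariance]\label{thm:main}
Let $G$ be any centered Gaussian matrix, and put $\Delta=2(\kappa R^4)^{1/3}\le2N^{1/3}vR^2$. The value $\phi$ does not depend on the frame, and the following hold.
\begin{enumerate}[(i)]
\item For all $s>0$,
\begin{equation}\label{eq:i}
|\E\Phi-\phi|\le\Delta,\qquad \Pro\big(|\Phi-\phi|>\Delta+s\big)\le2\exp\big(-2s^2/(\rho R)^2\big).
\end{equation}
\item If $\psi$ is $\mu$-strongly convex in $x$, then
\begin{equation}\label{eq:ii}
\Was(x_\Phi,x_\phi)^2\le4\Delta/\mu .
\end{equation}
\item If $\psi$ is $\la$-strongly convex-concave, then
\begin{equation}\label{eq:iii}
|\E\Phi-\phi|\le\frac{\pi}{\sqrt2}\,\frac{\kappa}{\la^2},\qquad \Was(x_\Phi,x_\phi)^2\le\frac{45\,\kappa}{\la^3}.
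\end{equation}
\end{enumerate}
\end{thm}

The (AO) is solved by finite-dimensional equations.

\begin{prop}\label{prop:eq}
Let $\psi$ be strongly convex-concave. There exist $Q\succeq0$ and an admissible $B$ such that $\xi\sim\Nn(0,\Tc(Q))$ and $z=\zeta(\Tc(B),\xi)$ satisfy
\[
\E zz^T=Q,\qquad \E z\xi^T=-B\,\Tc(Q).
\]
For every such pair, $z$ has the law of the saddle point of the auxiliary problem, (AO) or (AO$^\circ$), and the optimal cost is $\E[\psi(z)+z^TD\xi]$.
\end{prop}

This is the case $t=\eps=0$ of Lemma \ref{lem:fix} in the Appendix.

\subsection{Proof}\label{sec:proof}
We first assume that $\psi$ is $\la$-strongly convex-concave. We use frames that also carry independent standard Gaussian vectors $g\in\R^d$ and $h\in\R^N$, independent of the family $\{\ell_if\}$. The construction above gives such a frame if $g$ and $h$ are added to the generating variables. For $t\in[0,1]$ and $\eps\ge0$, define on $L^2(\Xc)\times L^2(\Yc)$
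\[
\Ac_t(x,y)=\E\big[\psi(x,y)+\eps h^TDz+\sqrt t\,y^TGx+\sqrt{1-t}\,y^T\GG x\big].
\]
Let $\phi_t$ be its min-max value. When $\eps=0$, we have $\phi_1=\E\Phi$, and $\phi_0$ is the auxiliary value. The term containing $\eps$ changes $\phi_t$ by at most $\eps R\sqrt N$. Its only purpose is to make certain derivatives exist.

The following lemma holds for both auxiliary problems and is proved in Appendix \ref{app:frame}.

\begin{lem}\label{lem:int}
\begin{enumerate}[(a)]
\item $\Ac_t$ has a unique saddle point $z_t=(x_t,y_t)$. Neither its law nor $\phi_t$ depends on the frame. The function $t\mapsto\phi_t$ is continuous on $[0,1]$, and on $(0,1)$ it has the continuous derivative
\begin{equation}\label{eq:env}
\phi_t'=\frac{\E y_t^TGx_t}{2\sqrt t}-\frac{\E y_t^T\GG x_t}{2\sqrt{1-t}} .
\end{equation}
\item For each $t\in(0,1)$ there are a frame and a deterministic admissible $M$ such that
\begin{equation}\label{eq:struct}
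z_t=\zeta\big(\sqrt t\,W+M,\ \eps h+\sqrt{1-t}\,\xi\big),\qquad\text{where }\xi=\Xi z_t .
\end{equation}
\end{enumerate}
\end{lem}

\noindent\underline{Proof of the first bound in \eqref{eq:iii}:}
Fix $t\in(0,1)$ and $\eps>0$, work in the frame of part (b), and write $z=z_t$. By the definition of a frame, $\xi$ is independent of $(g,h)$ and has law $\Nn(0,\Sigma)$, where $\Sigma=\E\Tc(zz^T)$. In particular $\|\Sigma\|\le\rho^2$.

Let $J=-\nabla_u\zeta$, evaluated at the point in \eqref{eq:struct}. Since $\eps>0$, Lemma \ref{lem:zeta} shows that almost surely $J$ exists, $\|J\|\le1/\la$, and
\[
\partial z/\partial g_i=-\sqrt t\,JW_iz,\qquad \nabla_\xi z=-\sqrt{1-t}\,J .
\]
Gaussian integration by parts gives
\begin{align*}
\E y^TGx&=\sum_i\E\,(DW_iz)^T\frac{\partial z}{\partial g_i}=-\sqrt t\ \E\tr\big(DJ\,\Sc(zz^T)\big),\\
\E y^T\GG x&=\E z^TD\xi=-\sqrt{1-t}\ \E\tr(DJ\,\Sigma).
\end{align*}
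Substituting in \eqref{eq:env}, we obtain
\begin{equation}\label{eq:sum}
\phi_t'=-\tfrac12\,\E\tr\Big(DJ\big[\Sc(zz^T)-\E\Tc(zz^T)\big]\Big).
\end{equation}

Write $\xi=C\gamma_0$ with $CC^T=\Sigma$ and $\gamma_0$ standard Gaussian, and regard $z$ as a function of $\gamma=(g,h,\gamma_0)$. For every $z'\in\Zc$, the matrix $[\sqrt t\,K(z'),\ \eps I,\ \sqrt{1-t}\,C]$ has squared norm at most $\rho^2+\eps^2$. By Lemma \ref{lem:zeta}(c),
\begin{equation}\label{eq:lip}
\gamma\mapsto z\ \text{ is $L$-Lipschitz},\qquad L=\la^{-1}\sqrt{\rho^2+\eps^2}.
\end{equation}

Now specialize to (AO), so that $\Tc=\Sc$. The Maurey--Pisier inequality \cite[Thm.~2.2]{Pis} states that a Lipschitz map $F$ into a finite-dimensional normed space satisfies
$\E\|F(\gamma)-\E F\|\le\frac\pi2\E\|\nabla F(\gamma)\gamma'\|$, where $\gamma'$ is an independent copy of $\gamma$. We apply it to $F=K(z)K(z)^T$ with the nuclear norm. With $u=\nabla z(\gamma)\gamma'$, this gives
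\[
\E\big\|\Sc(zz^T)-\E\Sc(zz^T)\big\|_*\le\pi\,\E\|K(u)K(z)^T\|_* .
\]
Condition on $\gamma$. Then $u$ is a centered Gaussian vector with covariance at most $L^2I$. Take a singular value decomposition $K(z)=\sum_as_ab_ac_a^T$, and write $W(c)=\sum_ic_iW_i$. Then
\[
K(u)K(z)^T=\sum_as_a\big(W(c_a)u\big)b_a^T,\qquad
\E\big[\,|W(c_a)u|\ \big|\ \gamma\big]\le L\|W(c_a)\|_F\le\sqrt2\,Lv .
\]
Hence $\E\|K(u)K(z)^T\|_*\le\sqrt2\,Lv\omega$, and \eqref{eq:sum} gives $|\phi_t'|\le\pi Lv\omega/(\sqrt2\,\la)$. Integrate over $t$ and let $\eps\to0$.

\smallskip
\noindent\underline{Proof of \eqref{eq:i}:}
Let $\psi$ be merely convex-concave, and add $\frac\la2(|x|^2-|y|^2)$ to it. Each of $\E\Phi$ and $\phi$ moves by an amount in $[-\frac\la2\max|y|^2,\frac\la2\max|x|^2]$. Letting $\la\to0$ shows that $\phi$ does not depend on the frame. Moreover,
\begin{equation}\label{eq:reg}
|\E\Phi-\phi|\le\frac{\la R^2}{2}+\frac{\pi\kappa}{\sqrt2\,\la^2}\qquad\text{for all }\la>0 .
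\end{equation}
The choice $\la=2(\kappa/R^2)^{1/3}$, or $\la\to0$ if $\kappa=0$, gives the first bound.

The gradient of $y^TGx$ in $g$ is $\frac12K(z)^TDz$, so $\Phi$ is $(\rho R/2)$-Lipschitz in $g$. The tail bound follows from Gaussian concentration \cite[Thm.~5.6]{BLM}.

\smallskip
\noindent\underline{Proof of \eqref{eq:ii} and of the second bound in \eqref{eq:iii}:}
Let $\mathcal F$ be the set of continuous $f:\Xc\to\R$ for which $\frac12|x|^2-f$ is convex. Put $f^c(x')=\min_{x\in\Xc}\{\frac12|x-x'|^2-f(x)\}$. Kantorovich duality \cite[Thm.~5.10]{Vil} states that
\[
\tfrac12\Was(x_\Phi,x_\phi)^2=\sup_{f\in\mathcal F}\ \E f(x_\phi)+\E f^c(x_\Phi).
\]
Let $\psi$ be $\mu$-strongly convex in $x$, and let $0<\theta\le\mu$ and $f\in\mathcal F$. Then $\psi-\theta f$ is convex-concave. Denote its primary and auxiliary values by $\Phi_f$ and $\phi_f$.

The function $U_g(x)=\max_y\{y^TGx+\psi(x,y)\}$ satisfies $U_g(x)\ge\Phi+\frac\mu2|x-x_\Phi|^2$. Therefore $\Phi_f\ge\Phi+\theta f^c(x_\Phi)$. Using $x_\phi$ as a candidate in the perturbed (AO) gives $\phi_f\le\phi-\theta\,\E f(x_\phi)$. Together these yield
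\begin{equation}\label{eq:transport}
\Was(x_\Phi,x_\phi)^2\le\frac2\theta\Big(|\E\Phi-\phi|+\sup_{f\in\mathcal F}|\E\Phi_f-\phi_f|\Big).
\end{equation}
This argument applies equally to (AO$^\circ$).

Since $\Delta$ does not depend on $\psi$, taking $\theta=\mu$ proves \eqref{eq:ii}. For \eqref{eq:iii} take $\theta=\la/2$. Then $\psi-\theta f$ is $(\la/2)$-strongly convex-concave, and the right side of \eqref{eq:transport} is at most $\frac4\la(1+4)\frac{\pi\kappa}{\sqrt2\la^2}\le45\kappa/\la^3$. \hfill$\square$

\subsection{Discussion}

\subsubsection{Statement (i)}
Suppose that $R=O(1)$ and $v=O(N^{-1/2})$, the usual normalization. Then $\Delta=O(N^{-1/6})$, with no further condition on the covariance. This covers stationary fields with bounded spectral density, symmetric and antisymmetric matrices, and any fixed number of linearly transformed copies of one i.i.d.\ matrix, provided the transformations are bounded. The finer parameter $\kappa$ allows much larger $v$, as Section \ref{sec:app} illustrates.

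\subsubsection{Statements (ii) and (iii)}
These compare the full laws of the minimizers. The next corollary, proved in Appendix \ref{app:cor}, is the counterpart of the statement about norms in \cite{TOH}.

\begin{cor}\label{cor:lip}
Under the hypothesis of statement (ii), every $1$-Lipschitz $F:\R^n\to\R$ satisfies
\[
\Pro\Big(|F(x_\Phi)-\E F(x_\phi)|>3\sqrt{\Delta/\mu}+s\Big)\le\exp\Big(-\frac{\mu^2s^4}{2\rho^2R^2}\Big)\qquad(s>0).
\]
\end{cor}

\subsubsection{Scope}
Theorem \ref{thm:main} does not contain every part of the theorem in \cite{TOH}. We do not extend the one-sided bound for nonconvex sets. Our statements on minimizers assume strong convexity of $\psi$, whereas \cite{TOH} assumes a growth condition on the auxiliary objective. For covariances of the form \eqref{eq:sep}, the earlier comparisons have no additive error. We do not claim that the exponent $1/3$ in $\Delta$ is optimal.

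\section{Application}\label{sec:app}

\subsection{Matrix variables}
In this section $\Gamma\in\R^{m\times n}$ has i.i.d.\ $\Nn(0,1/p)$ entries, where $p=m+n$. The sets are $\Xc\subset\R^{n\times k}$ and $\Yc\subset\R^{m\times k}$, with the Frobenius norm, and
\begin{equation}\label{eq:matPO}
\Phi=\min_{X\in\Xc}\max_{Y\in\Yc}\ \tr(Y^T\Gamma X)+\psi(X,Y).
\end{equation}
Thus $G=\Gamma\otimes I_k$, $N=kp$, and the coefficient matrices act by $A_{ab}X=p^{-1/2}e_ae_b^TX$.

Put $R_{\rm op}^2=\max_\Zc(\|X\|^2+\|Y\|^2)$. We have $v^2=k/p$. Since $K(z)c=p^{-1/2}(c^TY,-cX)$ for $c\in\R^{m\times n}$, we have $\rho\le R_{\rm op}/\sqrt p$. Finally $\omega^2\le N\max_\Zc\tr\Sc(zz^T)\le kpR^2$. Hence
\[
\kappa\le kR_{\rm op}R/\sqrt p .
\]
For bounded $R$, the error in Theorem \ref{thm:main} therefore vanishes when $k=o(\sqrt p)$. If also $R_{\rm op}=O(k^{-1/2})$, it vanishes for all $k=o(p)$.

\subsection{Sharp rates}
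In this model the matrix $J$ in \eqref{eq:sum} enters mainly through $k^2$ partial traces, and these also concentrate. This squares the small parameter $k/\sqrt p$.

\begin{thm}\label{thm:mat}
Consider \eqref{eq:matPO} and its decoupled auxiliary problem, with minimizer $X_{\phi^\circ}$.
\begin{enumerate}[(i)]
\item If $k^2\le p$, then $|\E\Phi-\phi^\circ|\le5(k^2/p)^{1/3}R^2$.
\item If $\psi$ is $\la$-strongly convex-concave, then
\[
|\E\Phi-\phi^\circ|\le\frac{9(1+\la)R^2}{\la^2}\,\frac{k^2}{p},\qquad
\Was(X_\Phi,X_{\phi^\circ})^2\le\frac{180(1+\la)R^2}{\la^3}\,\frac{k^2}{p}.
\]
\item Assume the hypothesis of (ii). Given positive semidefinite $k\times k$ matrices $P,P',\Lambda,\Lambda'$, let $U\in\R^{m\times k}$ and $U'\in\R^{n\times k}$ be independent, with i.i.d.\ rows of laws $\Nn(0,P/p)$ and $\Nn(0,P'/p)$. Let $(X,Y)$ be the saddle point of
\[
\psi(X,Y)+\tr(Y^TU)+\tr(X^TU')+\tfrac12\tr(X\Lambda X^T)-\tfrac12\tr(Y\Lambda'Y^T).
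\]
Then the system
\begin{equation}\label{eq:kk}
\E X^TX=P,\qquad \E Y^TY=P',\qquad \E Y^TU=\Lambda P,\qquad \E X^TU'=-\Lambda'P'
\end{equation}
has a solution. For every solution, $X$ has the law of $X_{\phi^\circ}$, and $\phi^\circ=\E\psi(X,Y)+\tr(\Lambda P-\Lambda'P')$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:mat}. In case (ii), Lemma \ref{lem:zeta}(c) also shows that $X_\Phi$ is $R/(\la\sqrt p)$-Lipschitz in $g$. For fixed $\la$ and $R$, each $1$-Lipschitz statistic of $X_\Phi$ is therefore within $O_{\Pro}(k/\sqrt p)$ of its auxiliary mean.

For $k=1$ this should be compared with the standard use of Theorem \ref{thm:old}. There, a displacement $\delta$ of the minimizer is detected through a cost gap of order $\delta^2$. The gap must exceed the fluctuations of the cost, which have order $p^{-1/2}$, so the resolution is $p^{-1/4}$. The next result, proved in Appendix \ref{app:sharp}, shows that our rate $p^{-1/2}$ and our range of $k$ are the best possible for these auxiliary problems.

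\begin{prop}\label{prop:sharp}
\begin{enumerate}[(a)]
\item There are problems \eqref{eq:matPO} with $k=1$, $\la=1$ and $R^2=2$ such that $\Was(X_\Phi,X_{\phi^\circ})\ge\frac18p^{-1/2}$ for all large even $p$.
\item There are problems \eqref{eq:matPO} with $m=n\to\infty$, $k=\sqrt n+1$ and bounded $R$ such that $\Pro(\Phi\le0.85)\to1$, while $\liminf\phi\ge0.9$ and $\liminf\phi^\circ\ge0.9$.
\end{enumerate}
\end{prop}

In part (b), $\kappa$ is bounded and $v\to0$. So the condition $\kappa\to0$ cannot be relaxed to $\kappa=O(1)$, nor replaced by $v\to0$.

\subsection{An example: Robust regression with several responses}
We observe $O=\Gamma X_0+E$, where $X_0$ and $E$ are deterministic, and compute
\[
\hat X=\arg\min_{X\in\mathcal C}\ \mathcal L(\Gamma X-O)+f(X),\qquad
\mathcal L(Z)=\max_{Y\in\Yc}\ \tr(Y^TZ)-\tfrac12\|Y\|_F^2 .
\]
Here $\mathcal C$ is compact and convex, and $f$ is continuous and $\la$-strongly convex with $\la\le1$. For instance, $\mathcal L$ can be an entrywise, rowwise or spectral Huber loss, and $f$ can be a nuclear norm plus a ridge term.

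In the error variable $H=X-X_0$ this is \eqref{eq:matPO}, with $\Xc=\mathcal C-X_0$ and
$\psi(H,Y)=f(X_0+H)-\tr(Y^TE)-\frac12\|Y\|_F^2$. By Theorem \ref{thm:mat}, the law of $\hat X-X_0$ lies within $\Was$-distance $19\,kR/\sqrt{\la^3p}$ of the law of
\[
\arg\min_{H\in\Xc}\ f(X_0+H)+\tr(H^TU')+\tfrac12\tr(H\Lambda H^T),
\]
with parameters given by \eqref{eq:kk}. The estimator thus behaves like a proximal map applied to the signal plus Gaussian noise, even when the number of responses grows and the regularizer is not separable.

\section{Related Work and Conclusion}\label{sec:rel}
The closest predecessors of Theorem \ref{thm:main} are \cite{TOH} and its structured extensions \cite{DL,ABGVH,MHA,BP}. Problems with a fixed number of columns have also been solved asymptotically by approximate message passing \cite{LSG} and by the Kac--Rice formula \cite{AMS}. Distributional results with resolution $p^{-1/4}$ were obtained from the CGMT in \cite{MM,CMW}. Those papers concern the LASSO, which is not strongly convex and is not covered by Theorem \ref{thm:mat}(ii).

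Several of our ideas come from earlier work. The operators $\ell_i+\ell_i^*$ are Voiculescu's free semicircular variables \cite{VDN}. Replacing the $g_i$ by such variables, interpolating between the two models, and measuring the error through $v$ is the intrinsic freeness method of Bandeira, Boedihardjo and van Handel \cite{BBvH}, who apply it to spectra. Theorem \ref{thm:main} is a nonlinear analogue of their results. For it we realize the semicircular variables on a Gaussian $L^2$ space, where $\psi$ can act pointwise.

Optimization over random variables has been used to analyze fixed point equations for i.i.d.\ designs in \cite{MRSY,CMW,AMS}. The splitting of $\GG x$ into a Gaussian vector and a linear correction parallels state evolution \cite{BM} and the calculus of \cite{Yang}. Formula \eqref{eq:sum} is a sum rule of the kind used in adaptive interpolation \cite{BaM}. The second-order Stein formula used for Theorem \ref{thm:mat} is taken from Bellec and Zhang \cite{BZ}.

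In summary, the comparison of optimal costs in the CGMT holds for every Gaussian covariance, up to an explicit error, and under strong convexity it extends to the laws of the minimizers. It remains open whether Gordon's one-sided bound for nonconvex sets has a counterpart in this generality.

\appendix

\subsection{The saddle point map}

\begin{applem}\label{lem:zeta}
Let $\psi$ be $\la$-strongly convex-concave, and let $M,M'$ be admissible.
\begin{enumerate}[(a)]
\item $z=\zeta(M,u)$ if and only if $z=\zeta(0,u+Mz)$.
\item If $z=\zeta(0,u)$ and $z'=\zeta(0,u')$, then $\la|z-z'|^2\le-(u-u')^T(z-z')$.
\item $|\zeta(M,u)-\zeta(M',u')|\le\la^{-1}|u-u'+(M-M')\zeta(M',u')|$. For $\eta\ge0$, the map $\zeta(M+\eta I,\cdot)$ is $(\la+\eta)^{-1}$-Lipschitz.
\item For each $M$ and almost every $u$, the matrix $J=-\nabla_u\zeta(M,u)$ exists, is admissible, and has $\|J\|\le1/\la$. At such a point $\zeta$ is differentiable in $(M,u)$, with $d\zeta=-J(du+dM\,\zeta)$.
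\end{enumerate}
\end{applem}

\begin{proof}
(a) A point minimizes the sum of a convex function and a differentiable convex function if and only if it still does so after the second is linearized at that point. Apply this in $x$ and, with signs reversed, in $y$.

(b) Let $f=\psi+u^TDz$ and $f'=\psi+u'^TDz$. Strong convexity gives $f(x',y)-f(x,y')\ge\frac\la2|z-z'|^2$ and $f'(x,y')-f'(x',y)\ge\frac\la2|z-z'|^2$. Add the two inequalities.

(c) By (a) and (b), the points $z=\zeta(M+\eta I,u)$ and $z'=\zeta(M+\eta I,u')$ satisfy
\begin{equation}\label{eq:mono}
(\la+\eta)|z-z'|^2\le-(u-u')^T(z-z').
\end{equation}
This proves the second claim. The first follows from it, because (a) gives
\begin{equation}\label{eq:shift}
\zeta(M',u')=\zeta\big(M,\ u'+(M'-M)\zeta(M',u')\big).
\end{equation}

(d) Rademacher's theorem and \eqref{eq:mono} show that $J$ exists almost everywhere, with $\|J\|\le1/\la$ and $J+J^T\succeq0$. Let $z=\zeta(M,u)$ and $z'=\zeta(M,u')$. The change in the saddle value from $u$ to $u'$ lies between $(u'-u)^TD(x',y)$ and $(u'-u)^TD(x,y')$. Thus $D\zeta(M,\cdot)$ is a gradient, and $DJ$ is symmetric almost everywhere. The formula for $d\zeta$ follows from \eqref{eq:shift} and (c).
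\end{proof}

\subsection{Proofs of Lemma \ref{lem:int} and Proposition \ref{prop:eq}}\label{app:frame}

\noindent\underline{Existence and uniqueness of $z_t$:}
The operator $\WW$ is skew-adjoint on $L^2(\R^N)$, with norm at most $w:=2\sum_i\|V_i\|$. Fix $\eta>w^2/(2\la)$. The map
\begin{equation}\label{eq:iter}
z\mapsto\zeta\big(\sqrt t\,W+\eta I,\ \eps h+\sqrt{1-t}\,\WW z-\eta z\big)
\end{equation}
sends $L^2(\Zc)$ to itself. By Lemma \ref{lem:zeta}(c), its Lipschitz constant is at most $\sqrt{\eta^2+w^2}/(\la+\eta)<1$. By Lemma \ref{lem:zeta}(a), its fixed point is the unique solution of
\begin{equation}\label{eq:kkt}
z=\zeta\big(\sqrt t\,W,\ \eps h+\sqrt{1-t}\,\WW z\big)\qquad\text{a.s.}
\end{equation}
Recall that $\WW z=(\GG^*y,-\GG x)$. Taking expectations in the pointwise saddle inequalities of \eqref{eq:kkt} gives $\Ac_t(x,y')\le\Ac_t(x,y)\le\Ac_t(x',y)$ for all $x',y'$. So $z$ is a saddle point of $\Ac_t$. It is the only one, by strong convexity and concavity.

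\smallskip
\noindent\underline{Independence of the frame:}
Let $z^0\in\Zc$ be a constant, and let $z^1,z^2,\dots$ be its iterates under \eqref{eq:iter}. Let $H_q$ be the Gaussian vector consisting of $g$, $h$ and the $\ell_iz^j$ for $i\le 2d$, $j<q$. We claim that the law of $H_q$ is the same in all frames, and that $z^0,\dots,z^q$ are functions of $H_q$ that are the same in all frames.

This is clear for $q=0$. Assume it for $q$. The Gram matrix of the coordinates of $z^0,\dots,z^q$ is then the same in all frames, and it determines the law of $H_{q+1}$. Let $f_1,\dots,f_r$ be the orthonormal system obtained by the Gram--Schmidt process from the coordinates of $z^0,\dots,z^{q-1}$. If $f$ is orthogonal to this system, then $\ell_if$ is centered and independent of $H_q$, so $\E[z^q\,\ell_if]=0$. Hence
\[
\ell_i^*z^q=\sum_{j\le r}\E[z^q\,\ell_if_j]\,f_j .
\]
The coefficients are determined by the law of $H_q$. Therefore $\WW z^q$ and $z^{q+1}$ are functions of $H_{q+1}$ that do not depend on the frame. This proves the claim.

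Since $z^q\to z_t$ in $L^2$ and $\Ac_t(z^q)\to\phi_t$, neither the law of $z_t$ nor $\phi_t$ depends on the frame. When $t=\eps=0$, the argument does not use $g$ or $h$, so it also covers frames that do not carry them.

\smallskip
\noindent\underline{The derivative:}
Put $\WW_t=\sqrt t\,W+\sqrt{1-t}\,\WW$, which is skew-symmetric on bounded random vectors. Equation \eqref{eq:kkt} and Lemma \ref{lem:zeta}(a),(b) give
$\la\|z_s-z_t\|_{L^2}\le\|(\WW_s-\WW_t)z_t\|_{L^2}$. So $t\mapsto z_t$ is continuous in $L^2$. The saddle inequalities give
\[
(\Ac_s-\Ac_t)(x_s,y_t)\le\phi_s-\phi_t\le(\Ac_s-\Ac_t)(x_t,y_s).
\]
This proves continuity of $\phi_t$ and, after division by $s-t$, formula \eqref{eq:env}. Part (a) of Lemma \ref{lem:int} is proved. Part (b) and Proposition \ref{prop:eq} follow from the next lemma.

\begin{applem}\label{lem:fix}
Fix $t\in[0,1)$ and $\eps\ge0$. Let $Q\succeq0$ and $B\in\R^{N\times N}$. Let $\xi\sim\Nn(0,\Sigma)$, with $\Sigma=\Tc(Q)$, be independent of $(g,h)$. Suppose that a function $z$ of $(g,h,\xi)$ satisfies
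\begin{equation}\label{eq:fix}
z=\zeta\big(\sqrt t\,W,\ \eps h+\sqrt{1-t}\,\xi+(1-t)\Tc(B)z\big),\qquad
\E zz^T=Q,\qquad \E z\xi^T=-\sqrt{1-t}\,B\Sigma .
\end{equation}
Then $(g,h,\xi)$ can be realized in a frame in which $z=z_t$ and $\xi=\Xi z$. Moreover, \eqref{eq:fix} has a solution with $B$ admissible. For that solution,
\begin{equation}\label{eq:fix2}
z=\zeta\big(\sqrt t\,W+(1-t)\Tc(B),\ \eps h+\sqrt{1-t}\,\xi\big).
\end{equation}
\end{applem}

\begin{proof}
Write $Q=\sum_{j\le r}a_ja_j^T$ with the $a_j$ linearly independent. On the space generated by $g$, $h$ and i.i.d.\ standard normals $\gamma_{ij}$ ($i\le2d$, $j\ge1$), put $\xi=\sum_i\sum_{j\le r}\gamma_{ij}V_ia_j$. This vector has law $\Nn(0,\Sigma)$. Since $\E zz^T=Q$, we can write $z=\sum_{j\le r}e_ja_j$ with $e_1,\dots,e_r$ orthonormal in $L^2$. Extend these to an orthonormal basis and set $\ell_ie_j=\gamma_{ij}$. This defines a frame with $\Xi z=\xi$.

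For $f\in L^2$, put $b=\E[\xi\,\ell_if]=V_i\,\E[zf]$. This vector lies in the range of $\Sigma$. The variable $\ell_if-b^T\Sigma^+\xi$ is centered and independent of $(g,h,\xi)$. Therefore
\[
\E[z\,\ell_if]=\E[z\xi^T]\Sigma^+b=-\sqrt{1-t}\,BV_i\,\E[zf].
\]
Thus $\ell_i^*z=-\sqrt{1-t}\,BV_iz$, and $\WW z=\xi+\sqrt{1-t}\,\Tc(B)z$. The first equation of \eqref{eq:fix} is now \eqref{eq:kkt}, so $z=z_t$.

For existence, first let $\eps>0$. Consider the compact convex set of pairs $(Q,B)$ with $Q\succeq0$, $\tr Q\le R^2$, $B$ admissible and $\|B\|\le1/\la$. Define $z$ by \eqref{eq:fix2}, with $\xi=\Tc(Q)^{1/2}\gamma_0$ for a standard Gaussian $\gamma_0$. By Lemma \ref{lem:zeta}(d), the map $(Q,B)\mapsto(\E zz^T,\E J)$ sends this set to itself. It is continuous, because integration by parts gives $\E J=-\eps^{-1}\E zh^T$. Brouwer's theorem gives a fixed point. Integration by parts in $\gamma_0$ then yields the last equation of \eqref{eq:fix}, and Lemma \ref{lem:zeta}(a) yields the first.

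For $\eps=0$, take a convergent subsequence of these pairs as $\eps\downarrow0$. All three equations pass to the limit by Lemma \ref{lem:zeta}(c) and dominated convergence.
\end{proof}

\subsection{Proof of Corollary \ref{cor:lip}}\label{app:cor}
Let $x$ and $x'$ minimize $U_g$ and $U_{g'}$. Since $|U_g-U_{g'}|\le\frac12\rho R|g-g'|$, strong convexity gives
\[
\mu|x-x'|^2\le U_g(x')-U_g(x)+U_{g'}(x)-U_{g'}(x')\le\rho R\,|g-g'| .
\]
Gaussian isoperimetry \cite[Ch.~10]{BLM} states that a set of measure at least $1/2$ has an $r$-neighborhood of measure at least $1-\frac12e^{-r^2/2}$. So a median $m_F$ of $F(x_\Phi)$ satisfies
\[
\Pro\big(|F(x_\Phi)-m_F|>s\big)\le\exp\big(-\mu^2s^4/(2\rho^2R^2)\big).
\]
Integrating in $s$ gives $|\E F(x_\Phi)-m_F|\le1.1\sqrt{\rho R/\mu}$. We have $\rho^3\le(vR)\rho\omega=\kappa R$, that is, $\rho R\le\Delta/2$. Hence $|\E F(x_\Phi)-m_F|\le\sqrt{\Delta/\mu}$. Finally, \eqref{eq:ii} gives $|\E F(x_\Phi)-\E F(x_\phi)|\le2\sqrt{\Delta/\mu}$. \hfill$\square$

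\subsection{Proof of Theorem \ref{thm:mat}}\label{app:mat}

\noindent\underline{Statement (ii):}
We use \eqref{eq:sum} for (AO$^\circ$), with $t\in(0,1)$ and $\eps>0$. Since $\rho\le R/\sqrt p$, the bound \eqref{eq:lip} holds with $L=\la^{-1}(R^2/p+\eps^2)^{1/2}$. In particular $R\le\la L\sqrt p$.

The diagonal blocks of $\Sc(zz^T)$ are $I_n\otimes Y^TY/p$ and $I_m\otimes X^TX/p$. The upper off-diagonal block has entry $-X_{bl}Y_{aj}/p$ in row $(b,j)$ and column $(a,l)$. Up to a permutation of columns it equals $-X\otimes Y^T/p$, so its nuclear norm is $\|X\|_*\|Y\|_*/p\le kR^2/(2p)$. The two off-diagonal blocks thus contribute at most $kR^2/(2\la p)$ to $|\phi_t'|$.

Consider the first diagonal block. Choose an orthonormal basis of $\R^k$ in which $\E Y^TY=\operatorname{diag}(\pi_1,\dots,\pi_k)$, and let $x_j,y_j$ be the columns of $X,Y$ in this basis. The $x$-part of $J$ consists of $n\times n$ blocks $J^{jl}$. Put $\tau_{jl}=p^{-1}\tr J^{jl}$. Since $J$ is admissible, $\tau_{jl}=\tau_{lj}$. The contribution of this diagonal block to \eqref{eq:sum} is
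\[
-\tfrac12\sum_{j,l\le k}\Cov(\tau_{jl},\,y_j^Ty_l).
\]
By symmetry it is enough to bound a term with $\pi_l\ge\pi_j$. We may assume $\pi_l>0$, since otherwise the term is zero. The Gaussian Poincar\'e inequality $\operatorname{Var}F\le\E|\nabla F|^2$ and \eqref{eq:lip} give
\begin{equation}\label{eq:sd1}
\sd(y_j^Ty_l)\le L(\sqrt{\pi_j}+\sqrt{\pi_l})\le2L\sqrt{\pi_l}.
\end{equation}

The $l$th column of the $x$-part of $\xi$ equals $\sqrt{\pi_l/p}\,\gamma_l$. Here $\gamma_l\in\R^n$ is standard Gaussian and independent of $g$, $h$ and the rest of $\xi$. Taking the divergence with respect to $\gamma_l$, we get
\[
\operatorname{div}x_j=-\sqrt{(1-t)\pi_lp}\ \tau_{jl}.
\]
The second-order Stein formula \cite{BZ} states that a Lipschitz map $F:\R^n\to\R^n$ satisfies
\[
\E(\gamma^TF-\operatorname{div}F)^2=\E|F|^2+\E\tr\big((\nabla F)^2\big).
\]
Applied conditionally on the other variables, it gives $\|\gamma_l^Tx_j-\operatorname{div}x_j\|_{L^2}\le R+L\sqrt n$. The Poincar\'e inequality gives $\sd(\gamma_l^Tx_j)\le R+L\sqrt n$. Therefore $\sd(\operatorname{div}x_j)\le2(1+\la)L\sqrt p$, that is,
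\begin{equation}\label{eq:sd2}
\sd(\tau_{jl})\le\frac{2(1+\la)L}{\sqrt{(1-t)\pi_l}} .
\end{equation}
In the product of \eqref{eq:sd1} and \eqref{eq:sd2} the factor $\sqrt{\pi_l}$ cancels, so no lower bound on the $\pi_l$ is needed.

The second diagonal block is handled in the same way, in a basis that diagonalizes $\E X^TX$. Altogether,
\[
|\phi_t'|\le\frac{4k^2(1+\la)L^2}{\sqrt{1-t}}+\frac{kR^2}{2\la p}.
\]
Integrating over $t$ and letting $\eps\to0$ proves the bound on the cost. The bound on $\Was$ follows from \eqref{eq:transport} with $\theta=\la/2$.

\smallskip
\noindent\underline{Statement (i):}
Regularize as in \eqref{eq:reg}, using statement (ii) with $\la=4(k^2/p)^{1/3}\le4$. The resulting bound is at most $(2+\frac{45}{16})(k^2/p)^{1/3}R^2$.

\smallskip
\noindent\underline{Statement (iii):}
For any matrix $B$ we have $\Tc(B)(X,Y)=(X\Lambda_B^T,\,Y\Lambda_B'^T)$. Here $(\Lambda_B)_{jl}$ is $p^{-1}$ times the trace of the $(j,l)$ block of the $y$-part of $B$, and $\Lambda'_B$ is defined in the same way from the $x$-part. Both matrices are positive semidefinite when $B$ is admissible.

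Take a solution from Proposition \ref{prop:eq} and write $\xi=(U',-U)$. Taking traces of blocks in its two equations gives \eqref{eq:kk}.

Conversely, take a solution of \eqref{eq:kk}. Put $\xi=(U',-U)$, $Q=\E zz^T$ and $B=-\E[z\xi^T]\Tc(Q)^+$. Then $\xi\sim\Nn(0,\Tc(Q))$ and $\E z\xi^T=-B\Tc(Q)$. By \eqref{eq:kk}, $\Lambda_B=\Lambda PP^+$ and $\Lambda'_B=\Lambda'P'P'^+$. Almost surely the rows of $X$ lie in the range of $P$, and those of $Y$ lie in the range of $P'$. Hence $\Tc(B)z=(X\Lambda,Y\Lambda')$, and \eqref{eq:fix} holds with $t=\eps=0$. Lemma \ref{lem:fix} identifies the law of $z$. The value is $\E[\psi(z)+z^TD\xi]=\E\psi(z)+\tr(\Lambda P-\Lambda'P')$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

\noindent\underline{Part (a):}
Let $m=n$ and $\Xc=\{\alpha e_1:0\le\alpha\le1\}$. Let $\Yc$ be the unit ball, and let $\psi=\frac12\alpha^2-\alpha-\frac12|y|^2$.

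The (PO) has the saddle point $\alpha_\Phi=(1+|\Gamma e_1|^2)^{-1}$, $y=\alpha_\Phi\Gamma e_1$. The variable $|\Gamma e_1|^2$ is a sum of i.i.d.\ terms, with total mean $1/2$ and variance $1/p$. Hence $\sqrt p\,(\alpha_\Phi-\frac23)$ converges in law to $\Nn(0,(4/9)^2)$. By Fatou's lemma, $\liminf\sqrt p\,\sd(\alpha_\Phi)\ge4/9$.

By Theorem \ref{thm:mat}(iii), the auxiliary minimizer $\alpha$ is the projection of $(1-U_1')/(1+\Lambda)$ onto $[0,1]$. The auxiliary maximizer is the projection of $U/(1+\Lambda')$ onto the ball. Thus $P'\le\E|U|^2=P/2$. By Theorem \ref{thm:mat}(ii), $\alpha\to2/3$ in $L^2$. So $P\to4/9$ and $(1+\Lambda)^{-1}\to2/3$, and
\[
\limsup\sqrt p\,\sd(\alpha)\le\limsup\frac{\sqrt{P'}}{1+\Lambda}\le\frac{2\sqrt2}{9}.
\]
The distance $\Was$ is at least the difference of the standard deviations, and $(4-2\sqrt2)/9>1/8$.

\smallskip
\noindent\underline{Part (b):}
Let $m=n=r^2$ and $k=r+1$, with $r\ge2$. After rescaling $\Yc$ and $\psi$, we may assume that $\Gamma$ has $\Nn(0,1/n)$ entries. For $M\in\R^{r\times r}$, let $\hat M\in\R^{n\times r}$ be $M$ followed by zero rows. Take
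\[
\Xc=\{[e_n,\hat M]:\|M\|_F\le2\},\qquad
\Yc=\{[y_0,Y_1]:|y_0|\le40,\ \|Y_1\|\le r^{-1/2}\},\qquad
\psi=-y_0^T\vect M .
\]
The radius $R$ is bounded, and
\[
\Phi=\min_{\|M\|_F\le2}\ 40\,|\Gamma e_n-\vect M|+r^{-1/2}\|\Gamma\hat M\|_* .
\]
Choose $\vect M=\Gamma e_n$, which is feasible with probability tending to one. The first $r$ columns of $\Gamma$ have operator norm $1+o_\Pro(1)$. By the quarter-circle law \cite{BS}, the singular values of $\sqrt r\,M$ have limiting density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$, and their average tends to $8/(3\pi)$. So $\Phi\le8/(3\pi)+o_\Pro(1)$, and $8/(3\pi)<0.85$.

In either auxiliary problem, $\|\GG\|\le2$, and the objective after maximization is
\[
40\,\E|\GG e_n-\vect M|+r^{-1/2}\,\E\|\GG\hat M\|_* .
\]
Define $M_0$ by $\vect M_0=\GG e_n$. Since $\ell_i^*1=0$, its entries are the variables $n^{-1/2}\ell_{an}1$, which are i.i.d.\ $\Nn(0,1/n)$. The adjoint operators that occur in $\GG\hat M_0$ have column index $b\le r<n$, so they annihilate these entries. Hence
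\[
(\GG\hat M_0)_{aj}=n^{-1/2}\sum_{b\le r}\ell_{ab}(M_0)_{bj}.
\]
These entries are i.i.d.\ $\Nn(0,1/(rn))$. Since $r/n\to0$, all $r$ singular values equal $r^{-1/2}(1+o_\Pro(1))$. Therefore $r^{-1/2}\E\|\GG\hat M_0\|_*\ge1-o(1)$.

For a feasible random $M$, put $\delta=\E\|M-M_0\|_F$. Splitting on the event $\|M_0\|_F\le2$ gives $\E\|M-M_0\|_F^2\le4\delta+o(1)$, uniformly in $M$. Since $r^{-1/2}\|\cdot\|_*\le\|\cdot\|_F$ and $\|\GG\|\le2$, the objective is at least
\[
40\delta+1-4\sqrt\delta-o(1)\ge0.9-o(1).\qquad\square
\]

\end{document}
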